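\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Min}{\operatorname{Min}}

\title{Short Proofs of Lower Bounds for the Fredman--Khachiyan Algorithms
for Monotone Boolean Duality Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Elbassioni recently proved that Algorithms A and B of Fredman and Khachiyan can make,
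respectively, $N^{\Omega(\log N)}$ and $N^{\Omega(\sqrt{\log N/\log\log N})}$ recursive
calls on inputs of size $N$, however they choose their variables.
We obtain both bounds by direct counting on read-once formulas of depth three.
For Algorithm A, and for the same class of variable-restriction procedures, we give an
explicit injection into the leaves of a decision tree. It also recovers his theorem on
the Gurvich--Khachiyan family, with a better constant.
For Algorithm B, a short induction replaces the construction over finite fields and gives
$N^{\Omega(\log N/\log\log N)}$ calls, which matches the upper bound of Fredman and Khachiyan.
The same formulas force Berge multiplication to build a family of size $N^{\Omega(\log N)}$
under every edge ordering.
\end{abstract}

\section{Introduction}
Let $\HH\subseteq2^U$ be a hypergraph on a finite set $U$. Write $\Min(\HH)$ for its
inclusion-minimal edges, and $\Tr(\HH)$ for its minimal transversals, that is, the minimal
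sets that meet all edges. Each monotone Boolean function $F$ on $\{0,1\}^U$ has exactly one
representation
\[
 F(x)=\bigwedge_{E\in\HH}\bigvee_{u\in E}x_u=\bigvee_{T\in\LL}\bigwedge_{u\in T}x_u
\]
with $\HH=\Min(\HH)$ and $\LL=\Min(\LL)$, and then $\LL=\Tr(\HH)$.
We call $(\HH,\LL)$ the \emph{pair} of $F$, the members of $\HH$ its \emph{clauses}, and the
members of $\LL$ its \emph{terms}. Pairs arising in this way are \emph{dual}, and
\emph{duality testing} is the problem of recognizing them.

Fredman and Khachiyan~\cite{FK96} solved this problem in time $N^{O(\log^2N)}$ by their
Algorithm A, and in time $N^{O(\log N/\log\log N)}$ by their Algorithm B.
The second bound was recently lowered to $N^{O(\sqrt{\log N/\log\log N})}$ by a different
algorithm~\cite{EGR26}, and the Exponential Time Hypothesis rules out a smaller order of
growth in the exponent~\cite{KKW26}.
Elbassioni~\cite{Elb26} proved unconditional lower bounds for the two original algorithms.
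He obtains $N^{\Omega(\log N)}$ for A by evaluating the multilinear polynomials of the
Gurvich--Khachiyan functions~\cite{GK97} at a complex point.
He obtains $N^{\Omega(\sqrt{\log N/\log\log N})}$ for B from the polynomial padding
of~\cite{KKW26}, which requires an analysis of the transversals, symmetries and
restrictions of a hypergraph defined over a finite field.

In this paper we show that one formula, with two settings of its parameters, is enough.
For disjoint \emph{blocks} $W_{ij}$ of size $c$, put
\begin{equation}\label{eq:phi}
 \Phi_{t,m,c}=\bigvee_{i=1}^t\ \bigwedge_{j=1}^m\ \bigvee_{u\in W_{ij}}x_u .
\end{equation}
Two large blocks in each conjunction make Algorithm A slow (Theorem~\ref{thm:A}).
Many blocks of size two make Algorithm B slow (Theorem~\ref{thm:B}), and the resulting bound
$N^{\Omega(\log N/\log\log N)}$ is tight. As in~\cite{Elb26}, we treat A through decision
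trees, and B through secondary calls that reproduce a smaller instance of the same kind.

The decision-tree question has an earlier history. Jukna, Razborov, Savick\'y and
Wegener~\cite{JRSW99} showed by Fourier analysis that a recursively defined function with a
CNF and a DNF of size $N$ can need decision trees of size $N^{\Omega(\log N)}$.
Dahiya and Mahajan~\cite{DM22} recovered such bounds from a composition theorem for
decision-tree rank. Cornelissen, Mande and Patro~\cite{CMP22} found the exact rank of the
binary AND--OR tree, which gives a better constant than ours on that function.
Our Lemma~\ref{lem:tree} is an adversary argument, related to the Prover--Delayer
games~\cite{PI00,BGL13} used in the last two papers, and its rule (b) is the folklore
adversary for read-once formulas. It needs no rank, potential function or recurrence.
On~\eqref{eq:phi} it takes only a few lines (Remark~\ref{rem:short}).

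For Berge multiplication, lower bounds valid for all edge orderings were given by
Takata~\cite{Tak07}, with exponent $\Omega(\log\log N)$, and by Elbassioni~\cite{Elb26},
with exponent $\Omega(\sqrt{\log N/\log\log N})$; see~\cite{BEM10} for upper bounds.
Section~\ref{sec:berge} applies their idea of deleting the last edge to~\eqref{eq:phi} and
obtains the exponent $\Omega(\log N)$.

\section{Preliminaries}
Logarithms are binary and $[n]=\{1,\dots,n\}$. Following~\cite{Elb26}, the size of a pair is
\[
 N=\mu+\sum_{E\in\HH}|E|+\sum_{T\in\LL}|T|,\qquad\text{where}\quad \mu=2+|U|+|\HH|+|\LL|.
\]
Since $\mu\le N\le\mu^2$, we have $\log N=\Theta(\log\mu)$. The length of a binary encoding
also has logarithm $\Theta(\log\mu)$, so our asymptotic bounds hold for that measure too.

A \emph{read-once formula} is a tree whose leaves are distinct variables and whose gates are
$\wedge$ and $\vee$, each with at least two inputs. It is never constant, since it is $0$ on
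the all-zero input and $1$ on the all-one input. Its pair is found by multiplying out.
An $\vee$-gate collects the terms of its inputs, and its clauses are the unions of one clause
from each input; an $\wedge$-gate does the reverse. No set produced contains another, because
the inputs of a gate have disjoint variables.

The $t$ conjunctions in~\eqref{eq:phi} are its \emph{rows}. A clause of $\Phi_{t,m,c}$ is a
union of one block from each row. A term consists of one vertex from each block of a single
row. Thus
\begin{equation}\label{eq:counts}
 |U|=tmc,\qquad|\HH|=m^t,\qquad|\LL|=tc^m .
\end{equation}

\begin{lemma}[Restrictions]\label{lem:restrict}
Let $(\HH,\LL)$ be the pair of $F$, and let $P,Z\subseteq U$ be disjoint. The function
obtained by setting $P$ to $1$ and $Z$ to $0$ has the pair
\[
 \bigl(\Min\{E\setminus Z:E\in\HH,\ E\cap P=\varnothing\},\
       \Min\{T\setminus P:T\in\LL,\ T\cap Z=\varnothing\}\bigr).
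\]
\end{lemma}
\begin{proof}
Substitute into the CNF and the DNF, and discard the absorbed clauses and terms.
\end{proof}

\begin{remark}[The model]\label{rem:model}
We use the cost model of~\cite{Elb26}. The cost is the number of nodes in the recursion tree,
so a repeated subproblem is paid for each time. Variables may be selected in any way that the
algorithm allows. All our inputs are dual, and so are all their subproblems. Hence no test for
nonduality succeeds, and every prescribed call is made. We identify a call with the function
whose pair it receives.
\end{remark}

\section{An $N^{\Omega(\log N)}$-lower bound for Algorithm A}

\subsection{Variable-restriction algorithms}

\begin{definition}[\cite{Elb26}]
Let $\alpha\colon\mathbb N\to[1,\infty)$. A duality tester is in $\mathcal R_\alpha$ if its
calls on any dual pair of size $N$ form a binary tree of the following kind.
Each nonterminal call selects, by any rule, a variable that is not yet fixed, and its children
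are the two restrictions on that variable. The function of each terminal call has a decision
tree with at most $\alpha(N)$ leaves.
\end{definition}

Algorithm A makes exactly these two calls unless $|\HH||\LL|\le1$, in which case it stops.
At that point either a family is empty, or the function is both a single clause and a single
term. The function is therefore a constant or a variable, and A is in $\mathcal R_2$.

\subsection{The families}
Our first family is $\Phi_{t,2,2^t}$, for $t\ge2$. By~\eqref{eq:counts} it has $t2^{t+1}$
variables, $2^t$ clauses and $t4^t$ terms, so
\begin{equation}\label{eq:sizephi}
 \log N=\Theta(t).
\end{equation}

The second is the family of Gurvich and Khachiyan~\cite{GK97}, for which the theorem
of~\cite{Elb26} is stated. Here $f_1=x_1\vee x_2$ and
$f_{k+1}=(f_k\wedge f_k)\vee(f_k\wedge f_k)$, with fresh variables in each of the four copies.
Thus $f_k$ has $v_k=2\cdot4^{k-1}$ variables. Its numbers $a_k$ of terms and $b_k$ of clauses
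satisfy $a_1=2$, $a_{k+1}=2a_k^2$, $b_1=1$ and $b_{k+1}=4b_k^2$. Hence $2a_k=4b_k=2^{2^k}$, and
\begin{equation}\label{eq:sizegk}
 \log N=\Theta(2^k),\qquad v_k=\Theta(\log^2N).
\end{equation}

\subsection{A counting lower bound for decision trees}
For $c\ge2$, a \emph{$c$-cell} is a subformula
$\bigl(\bigvee_{u\in W}x_u\bigr)\wedge\bigl(\bigvee_{u\in W'}x_u\bigr)$ with $|W|=|W'|=c$.
Different cells of a read-once formula have no variable in common.

\begin{lemma}[One leaf for each vector]\label{lem:tree}
If a read-once formula has $p$ different $c$-cells, then every decision tree computing it has
at least $c^p$ leaves.
\end{lemma}
\begin{proof}
We may assume that no path repeats a query. Given $r\in[c]^p$, walk down from the root and
substitute each answer into the formula, replacing a gate left with one input by that input.
Call cell $i$ \emph{open} while it has received fewer than $r_i$ queries. The answers are as
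follows.
\begin{enumerate}[label=(\alph*)]
\item In an open cell $i$, answer $1$ to the $r_i$-th query to that cell, and $0$ to the
earlier ones.
\item Elsewhere, answer $0$ if the variable is an input of an $\vee$-gate of the current
formula, and $1$ otherwise.
\end{enumerate}
Under (a), a cell receives at most $c-1$ zeros, which exhaust neither of its disjunctions.
The answer $1$ then removes one disjunction and leaves the other. Under (b), the answer
removes at most the queried variable from its gate. So, as long as a cell is open, the current
formula is a read-once formula containing what remains of every open cell. It is not constant,
and the walk is not at a leaf.

Every cell therefore receives its $r_i$-th query before the walk ends. The leaf reached
determines $r$, because $r_i$ is the position of the first $1$ among the answers given in
cell $i$ on the path to that leaf.
\end{proof}

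\begin{remark}\label{rem:short}
For $\Phi_{t,2,c}$ the whole proof can be put as follows. Answer $1$ to the $r_i$-th query in
row $i$, and $0$ to all other queries. No row receives two ones, so the leaf reached is
labeled $0$. To certify the value $0$, the path must query an entire block in each row, so
row $i$ is queried at least $c\ge r_i$ times. Hence the leaf determines $r\in[c]^t$.
\end{remark}

\subsection{Transferring the bound to variable-restriction algorithms}

\begin{theorem}[Lower bound for variable-restriction algorithms]\label{thm:A}
Consider any execution of a procedure in $\mathcal R_\alpha$.
\begin{enumerate}[label=(\roman*)]
\item On the pair of $\Phi_{t,2,2^t}$, it has at least $2^{t^2}/\alpha(N)$ terminal calls.
\item On the pair of $f_k$, for any $k\ge1$, it has at least
\[
 \frac{\max\{2,\,2^{v_k/4}\}}{\alpha(N)}\ \ge\ \frac{3^{(v_k+4)/12}}{\alpha(N)}
\]
terminal calls, and fewer than $2^{v_k+1}$ calls in all.
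\end{enumerate}
If $\alpha(N)=2^{o(\log^2N)}$, as for Algorithm A, the number of calls is
$N^{\Omega(\log N)}$ in (i) and $N^{\Theta(\log N)}$ in (ii).
\end{theorem}
\begin{proof}
Suppose there are $L$ terminal calls. Replacing each of them by its decision tree turns the
recursion tree into a decision tree for the input function, with at most $\alpha(N)L$ leaves.
We apply Lemma~\ref{lem:tree} to this tree.

The $t$ rows of $\Phi_{t,2,2^t}$ are $2^t$-cells, which gives (i). For $k\ge2$, the formula
$f_k$ has $v_k/4$ subformulas $f_1\wedge f_1$, each a $2$-cell, so $\alpha(N)L\ge2^{v_k/4}$.
This is at least $3^{(v_k+4)/12}$, since $8^v\ge3^{v+4}$ for $v\ge8$. For $k=1$ the function is
not constant, so $\alpha(N)L\ge2>3^{1/2}$. The upper bound holds because the recursion has
depth at most $v_k$. The last assertion follows from \eqref{eq:sizephi} and \eqref{eq:sizegk}.
\end{proof}

\section{An $N^{\Omega(\log N/\log\log N)}$-lower bound for Algorithm B}

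\subsection{The decomposition rules}
We recall how Algorithm B acts on a dual pair \cite[Section~4]{FK96}. It stops if
$\min\{|\HH|,|\LL|\}\le2$. Otherwise it selects a variable $v$ occurring in the pair, and
defines $\chi>1$ by $\chi^\chi=|\HH||\LL|$. Say that $v$ is \emph{rare} in a family if the
fraction of members containing $v$ is at most $1/\chi$. There are three rules.
\begin{enumerate}[label=(B\arabic*)]
\item If $v$ is rare in $\HH$, call the restriction $x_v=1$. Then, for each term $T\ni v$,
make a \emph{secondary call} on
\[
 \bigl(\Min\{E\setminus\{v\}:E\in\HH,\ E\cap T=\{v\}\},\
       \Min\{T'\setminus T:T'\in\LL,\ v\notin T'\}\bigr).
\]
\item If $v$ is rare in $\LL$, call the restriction $x_v=0$. Then make the secondary calls
obtained by exchanging the roles of $\HH$ and $\LL$.
\item If $v$ is rare in neither family, call both restrictions $x_v=0$ and $x_v=1$.
\end{enumerate}
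We allow either of the first two rules when both apply, so the order of the two families does
not matter. Every clause meets $T$, so a clause misses $T\setminus\{v\}$ exactly when it meets
$T$ in $\{v\}$. By Lemma~\ref{lem:restrict}, the secondary call in (B1) is therefore the
restriction
\begin{equation}\label{eq:secondary}
 x_v=0,\qquad x_u=1\quad\text{for all }u\in T\setminus\{v\}.
\end{equation}

\subsection{Forcing the decomposition}
Let $t\ge2$ and $m=\lceil2t\log(2t)\rceil$. Then $8\le m\le4t^2$, and so
\begin{equation}\label{eq:param}
 m^t\le(2t)^{2t}\le2^m .
\end{equation}
The input is the pair of $\Phi_{t,m,2}$, whose blocks have two vertices each.
An \emph{$s$-state} is a disjunction of $s$ rows of this formula and of at most $t-s$ single
variables outside those rows. The input itself is a $t$-state.

\begin{lemma}\label{lem:rare}
An $s$-state with $s\ge1$ is not terminal, and each variable of its $s$ rows is rare in $\HH$
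but not in $\LL$.
\end{lemma}
\begin{proof}
The state has $|\HH|=m^s$ and $2^m\le|\LL|\le t2^m$, so it is not terminal.
By~\eqref{eq:param},
\[
 (2t)^{2t}\le2^m<|\HH||\LL|\le m^t\cdot t\cdot2^m\le8^m\le m^m,
\]
and hence $2t<\chi\le m$. A variable of a row lies in a fraction $1/m\le1/\chi$ of the
clauses. It lies in $2^{m-1}$ terms, which is a fraction at least $1/(2t)>1/\chi$ of them.
\end{proof}

\begin{theorem}[Lower bound for Algorithm B]\label{thm:B}
For $t\ge2$ and $m=\lceil2t\log(2t)\rceil$, every execution of Algorithm B on the pair of
$\Phi_{t,m,2}$ makes at least
\[
 2^{(m-1)t}=N^{\Omega(\log N/\log\log N)}
\]
calls.
\end{theorem}
\begin{proof}
We show that the recursion tree of an $s$-state has at least $2^{(m-1)s}$ nodes, by induction
on the number of variables of the state. This is clear for $s=0$. Let $s\ge1$, and let $v$ be
the selected variable.

If $v$ is one of the single variables, it lies in every clause and is not rare in $\HH$.
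So (B2) or (B3) applies, and both call the restriction $x_v=0$. This is an $s$-state with
fewer variables, and induction applies.

Otherwise $v$ lies in a block $\{v,v'\}$ of one of the $s$ rows, and Lemma~\ref{lem:rare}
forces (B1). There is a secondary call for each of the $2^{m-1}$ terms $T\ni v$. Such a term
has one vertex in each block of this row, so \eqref{eq:secondary} reduces the row to the single
variable $x_{v'}$ and changes nothing else. All these calls are thus $(s-1)$-states, and
together they contribute at least $2^{m-1}\cdot2^{(m-1)(s-1)}$ nodes. This completes the
induction.

Finally, \eqref{eq:counts} and \eqref{eq:param} give $\log N=\Theta(m)=\Theta(t\log t)$.
Hence $t=\Theta(\log N/\log\log N)$ and $2^{(m-1)t}=N^{\Omega(t)}$.
\end{proof}

\section{Berge multiplication}\label{sec:berge}
Berge multiplication orders the edges of $\HH$ as $E_1,\dots,E_M$ and lists
$\Tr(\{E_1,\dots,E_j\})$ for $j=1,\dots,M$ in turn. Here $N$ is the size of the pair
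$(\HH,\Tr(\HH))$.

\begin{theorem}[A bound for every ordering]\label{thm:berge}
Let $\HH$ be the family of clauses of $\Phi_{t,2,2^t}$. Under every edge ordering, Berge
multiplication lists a family of at least $2^{t^2}=N^{\Omega(\log N)}$ sets.
\end{theorem}
\begin{proof}
Let $E$ be the last edge, so that the algorithm lists $\Tr(\HH\setminus\{E\})$. Each row has
one block outside $E$. Form $X$ by choosing a vertex from each of these $t$ blocks, which can
be done in $2^{t^2}$ ways. Every edge other than $E$ contains one of these blocks and so
meets $X$. The edge that differs from $E$ only in row $i$ meets $X$ only in the vertex chosen
in that row. Thus $X$ is a minimal transversal of $\HH\setminus\{E\}$. Now
use~\eqref{eq:sizephi}.
\end{proof}

\section{Scope and concluding remarks}

\paragraph{Summary of the results.}
Theorem~\ref{thm:A}(ii) contains the theorem of~\cite{Elb26} for Algorithm A, with the same
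inputs and the same class of procedures. Part (i) shows that $N^{\Omega(\log N)}$ calls are
already needed when $\LL$ is a graph, namely a disjoint union of complete bipartite graphs.
Theorems~\ref{thm:B} and~\ref{thm:berge} imply the worst-case bounds of~\cite{Elb26} for
Algorithm B and for Berge multiplication, and raise both exponents. Together with the upper
bound of~\cite{FK96}, Theorem~\ref{thm:B} shows that the worst-case cost of Algorithm B is
$N^{\Theta(\log N/\log\log N)}$. The algorithm of~\cite{EGR26} is therefore asymptotically
faster than B in the worst case. For Algorithm A, we leave open whether the right exponent is
of order $\log N$, of order $\log^2N$, or in between.

\paragraph{Scope.}
For Algorithm B and Berge multiplication we replace the padded hypergraphs of~\cite{Elb26}
by simpler inputs, and we make no claim about the padded hypergraphs themselves.
The recursion bounds concern the model of Remark~\ref{rem:model}, and do not cover variants
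that reuse the answers to repeated subproblems. All our inputs are read-once, so the bounds
also do not cover procedures with an added test that accepts read-once pairs. An appendix
of~\cite{Elb26} proves a weaker bound for variable-restriction procedures with such a test,
and we do not reprove it here.

\end{document}
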